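\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\simp}{\operatorname{si}}

\begin{document}
\begin{frontmatter}

\title{A Short Proof That Four-Entropic Matroids Are Quaternary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A matroid is $4$-entropic if there are four-valued random variables whose joint entropies, in base four, are its ranks. Kalantari and Khazaei, and independently Beimel, Ben-Efraim, Farr\`as, and Moya, showed that these are exactly the matroids representable over $\F_4$. We give a short proof that does not use the excluded minors for quaternary matroids. Apart from textbook facts on connectivity and binary matroids, it is self-contained. The argument is an induction on the rank, and it proves more: every four-symbol representation of a $3$-connected non-binary matroid becomes $\F_4$-linear when the symbols in each coordinate are suitably renamed.
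\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

If a matroid $M=(E,r)$ is represented by a matrix over $\F_q$, then a uniformly random vector $(X_e)_{e\in E}$ in the row space has joint entropies
\begin{equation}\label{eq:entropic}
H(X_A)=r(A)\log q\qquad(A\subseteq E).
\end{equation}
A matroid is \emph{$q$-entropic} if \eqref{eq:entropic} holds for some random variables on a $q$-element alphabet, linear or not. It is \emph{quaternary} if it is representable over $\F_4$.

Such families of random variables have been studied as ideal secret-sharing schemes~\cite{BD}, almost-affine codes~\cite{SA}, partition representations~\cite{Matus}, and entropic representations~\cite{AS}. For $q=2$ and $q=3$ they give only the $\F_q$-representable matroids~\cite{BC,Matus,AS}, whereas for $q=9$ they give the non-Pappus matroid~\cite{SA}. The case $q=4$ was settled by Kalantari and Khazaei~\cite{KK4} and, independently, by Beimel, Ben-Efraim, Farr\`as, and Moya~\cite{BBFM}. Our purpose is to give a simpler proof of their result.

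\begin{theorem}[Four-symbol rigidity~\cite{KK4,BBFM}]\label{thm:main}
A finite matroid is $4$-entropic if and only if it is quaternary.
\end{theorem}

The proof in~\cite{KK4} rests on the excluded-minor theorem of Geelen, Gerards, and Kapoor~\cite{GGK}, whose own proof takes some fifty pages. It then rules out the seven excluded minors, three by earlier results and four by solving quasigroup equations. We need neither that theorem nor the seven exclusions. Instead, we linearize the given representation.

A routine reduction leaves only $3$-connected non-binary matroids. For these, we show by induction on the rank that the support of the random vector is an affine space over $\F_2$. Connectivity reduces the inductive step to a calculation with two triangles in rank three. A parity argument then makes the affine space $\F_4$-linear, by applying the Frobenius map in some of the coordinates.

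\medskip
\noindent\textbf{Related work.}\quad
Three ingredients are already used in~\cite{KK4}: every permutation of $\F_2^2$ is affine, a Latin square of order four with an orthogonal mate is affine, and a map is affine if its binary retracts are. We reprove them in Lemmas~\ref{lem:perm}, \ref{lem:rank2}, and~\ref{lem:retract}. The parity argument adapts the familiar rescaling of a matrix along chordless cycles (see~\cite{Gerards}) and includes Harary's criterion for balanced signed graphs~\cite{Harary}. The general theory of representations with matrix entries is developed in~\cite{PvZ}. For uniform matroids, our linearization amounts to a known fact about MDS codes on four symbols; see~\cite{Alderson}.

The proof in~\cite{BBFM} combines matroid theory with Latin squares. We know it only from its abstract and the account in~\cite{KK5}, so our detailed comparison is with~\cite{KK4}. The paper~\cite{KK5} settles the case $q=5$ through the Baker--Lorscheid presentation of the foundation of a matroid, which is not used here.

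\medskip
\noindent\textbf{Paper organization.}\quad
Section~\ref{sec:prelim} replaces random variables by codes. Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} from a linearization theorem, which is proved in Sections~\ref{sec:tools} and~\ref{sec:structural}. Section~\ref{sec:sss} translates both theorems into secret sharing.

\section{Preliminaries}\label{sec:prelim}

Matroids are finite, and our terminology follows Oxley~\cite{Oxley}. We write $\cl$ for closure and $\simp(M)$ for the simplification of $M$. A \emph{triangle} is a three-element circuit, and a \emph{coline} is a flat of rank $r(M)-2$. A matroid is \emph{$3$-connected} if, for $k=1,2$, there is no partition $(X,Y)$ of $E$ with $|X|,|Y|\ge k$ and $r(X)+r(Y)\le r(M)+k-1$. If such a matroid has at least four elements, then all its circuits and cocircuits have at least three elements.

The alphabet is $V=\F_4$. Throughout, \emph{affine} means affine over $\F_2$, and \emph{linear} means linear over $\F_4$. The projection of $\Omega\subseteq V^E$ to the coordinates in $A$ is denoted by $\Omega_A$.

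\begin{definition}
A \emph{code} for $M=(E,r)$ is a set $\Omega\subseteq V^E$ such that $|\Omega_A|=4^{r(A)}$ for every $A\subseteq E$. A \emph{fibre over $A$} is a set $\{y\in\Omega:y_A=x_A\}$ with $x\in\Omega$. Two codes are \emph{isotopic} if one is obtained from the other by applying a permutation of $V$ in each coordinate.
\end{definition}

These are the almost-affine codes of~\cite{SA} on four symbols. If $I$ is a basis of $A$, then the projection $\Omega_A\to\Omega_I=V^I$ is a bijection, by counting. In particular, for a basis $B$ of $M$, each coordinate of a word $x\in\Omega$ is a function of $x_B\in V^B$. The code is an affine subspace of $V^E$ exactly when all these \emph{coordinate functions} are affine. Projections and fibres of an affine code are affine.

The next two statements are standard.

\begin{proposition}[Entropy and codes]\label{prop:code}
Every $4$-entropic matroid has a code. A matroid has a linear code if and only if it is quaternary, and in that case it is $4$-entropic.
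\end{proposition}

\begin{proof}
Assume \eqref{eq:entropic} with $q=4$, and let $I$ be a basis of $A$. Then $X_I$ is uniform on $V^I$ and $H(X_A\mid X_I)=0$, so $X_A$ takes exactly $4^{r(A)}$ values. Hence the support of $X_E$ is a code. The row space of a matrix over $\F_4$ is a code for $M$ exactly when the columns represent $M$, and a uniformly random word of it then satisfies \eqref{eq:entropic}.
\end{proof}

\begin{lemma}[Minors]\label{lem:minor}
Let $\Omega$ be a code for $M$, and let $A\subseteq E$. Then $\Omega_{E\setminus A}$ is a code for $M\setminus A$. Every fibre over $A$, with the constant coordinates in $A$ omitted, is a code for $M/A$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For $S\subseteq E\setminus A$, extend a basis $I$ of $A$ to a basis $J$ of $A\cup S$. Prescribing $x_A$ is the same as prescribing $x_I$, and $\Omega_{A\cup S}\to V^J$ is a bijection. The projection of the fibre to $S$ therefore has $4^{|J|-|I|}=4^{r_{M/A}(S)}$ words.
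\end{proof}

\section{Connectivity proof of the main theorem}\label{sec:reduction}

We use the following textbook facts; see \cite[Chapters~4 and 6--8]{Oxley}. The first is due to Tutte.

\begin{proposition}\label{prop:textbook}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A matroid is binary if and only if it has no $U_{2,4}$-minor.
\item A matroid that is not $3$-connected is a direct sum or a $2$-sum of two matroids isomorphic to proper minors of it. Both operations preserve representability over any given field.
\item A simple single-element extension of a $3$-connected matroid, of the same rank, is $3$-connected.
\end{enumerate}
\end{proposition}

We also use the Splitter Theorem~\cite{Seymour}; see \cite[Chapter~12]{Oxley}. Recall that whirls are $3$-connected and non-binary, and that $U_{2,4}$ is the whirl of rank two.

\begin{theorem}[Seymour]\label{thm:splitter}
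Let $N$ be a $3$-connected proper minor of a $3$-connected matroid $M$, with $|E(N)|\ge4$. If $N$ is a wheel or a whirl, assume that $M$ has no larger wheel or whirl, respectively, as a minor. Then, for some element $f$, one of $M\setminus f$ and $M/f$ is $3$-connected and has a minor isomorphic to $N$.
\end{theorem}

It enters only through the next lemma, a special case of a result of Whittle~\cite{Whittle}; see also \cite[Theorem~1]{Costalonga}.

\begin{lemma}\label{lem:contract}
A $3$-connected non-binary matroid $M$ of rank at least three has an element $e$ such that $\simp(M/e)$ is $3$-connected and non-binary.
\end{lemma}

\begin{proof}
We use induction on $|E|$. If $M$ is a whirl, then contracting a rim element and simplifying gives the next smaller whirl. Otherwise, apply Theorem~\ref{thm:splitter} to a largest whirl minor of $M$, which exists by Proposition~\ref{prop:textbook}(a). One of $M/f$ and $M\setminus f$ is then $3$-connected and non-binary. In the first case take $e=f$. In the second, induction gives an element $e$ that works for $M\setminus f$. Up to isomorphism, $\simp(M/e)$ is either $\simp(M\setminus f/e)$ or a simple single-element extension of it of the same rank. By Proposition~\ref{prop:textbook}(c), $e$ works for $M$.
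\end{proof}

Sections~\ref{sec:tools} and~\ref{sec:structural} prove the following theorem.

\begin{theorem}[Linearization]\label{thm:linear}
Every code for a $3$-connected non-binary matroid is isotopic to a linear code.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:code}, it is enough to show that a matroid $M$ with a code is quaternary. By Lemma~\ref{lem:minor} and induction on $|E|$, all proper minors of $M$ are quaternary. By Proposition~\ref{prop:textbook}(b), we may therefore assume that $M$ is $3$-connected. If $M$ is binary, it is quaternary because $\F_2\subseteq\F_4$. Otherwise Theorem~\ref{thm:linear} gives a linear code for $M$.
\end{proof}

\section{Preliminary lemmas}\label{sec:tools}

\begin{lemma}[Permutations of four symbols]\label{lem:perm}
Every permutation of $V$ is affine. An additive permutation of $V$ is either even and linear, or odd with exactly two fixed points.
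\end{lemma}

\begin{proof}
The maps $z\mapsto\lambda z+\mu$ and $z\mapsto\lambda z^2+\mu$, with $\lambda\ne0$, are $24$ distinct affine permutations, so there are no other permutations. The map $z\mapsto\lambda z$ is the identity or a $3$-cycle. The map $z\mapsto\lambda z^2$ fixes only $0$ and $\lambda^{-1}$, so it is a transposition.
\end{proof}

In a code, the coordinate of a loop is constant, and the coordinates of two parallel elements differ by a permutation of $V$. Hence \emph{a code for $M$ is affine if and only if its projection to $\simp(M)$ is affine}.

\begin{lemma}[Rank two]\label{lem:rank2}
Let $\Omega$ be a code for a matroid $N$ of rank two.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the number of parallel classes of $N$ is not three, then $\Omega$ is affine.
\item If $T$ is a triangle of $N$, then $\Omega$ is affine if and only if $\Omega_T$ is affine.
\end{enumerate}
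\end{lemma}

\begin{proof}
We may assume that $N=U_{2,n}$. Both assertions are trivial for $n\le3$, so it suffices to show that $\Omega$ is affine when $n\ge4$. Let $x,y$ be two coordinates, and let $\varphi(x,y)$ and $\psi(x,y)$ be any two others. Then $\varphi$ is a Latin square. The four cells with $\psi(x,y)=0$ form a transversal of it: they use each row, column, and symbol once.

The permutation of symbols that carries row $0$ of $\varphi$ to another row has no fixed point, so it is a translation of $V$ or a $4$-cycle. If it is always a translation, then
\[
\varphi(x,y)=\varphi(x,0)+\varphi(0,y)-\varphi(0,0),
\]
which is affine by Lemma~\ref{lem:perm}.

Suppose that a $4$-cycle occurs. Label the symbols and columns by $\Z_4$ so that two of the rows are $y\mapsto y$ and $y\mapsto y+1$. In either remaining row, column $y$ contains $y+2$ or $y+3$. If it contains $y+3$, then column $y+1$ must contain $(y+1)+3$. Thus the remaining rows are $y\mapsto y+2$ and $y\mapsto y+3$, and the square is the addition table of $\Z_4$. As Euler observed, this table has no transversal: summing the equation $\text{row}+\text{column}=\text{symbol}$ over one would give $2+2=2$ in $\Z_4$. This is a contradiction.
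\end{proof}

Call a rank-three matroid a \emph{bowtie with centre $p$} if it has a basis $\{p,a,b\}$, triangles $T=\{p,a,a'\}$ and $T'=\{p,b,b'\}$, and an element $c\notin\cl(T)\cup\cl(T')$. It may have further elements, and it need not be simple.

\begin{lemma}[Rank three]\label{lem:rank3}
Let $\Omega$ be a code for a bowtie $N$ with centre $p$. If all fibres over some element $e\notin\cl(\{p\})$ are affine, then $\Omega$ is affine.
\end{lemma}

\begin{proof}
Call an element \emph{good} if all fibres over it are affine. If $u\notin\cl(T)$, then $T$ is a triangle of the rank-two matroid $N/u$, so each fibre over $u$ projects onto all sixteen words of $\Omega_T$. By Lemma~\ref{lem:rank2}(b),
\[
u\text{ is good}\quad\Longleftrightarrow\quad\Omega_T\text{ is affine}
\qquad(u\notin\cl(T)).
\]
The same holds for $T'$. The good element $e$ lies outside $\cl(T)\cap\cl(T')=\cl(\{p\})$, so one of $\Omega_T$ and $\Omega_{T'}$ is affine. Then $c$ is good, so both are affine. It follows that $a$, $a'$, and $b$ are good.

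Let $x,y,z$ be the coordinates at $p,a,b$, and let $\varphi(x,y,z)$ be any coordinate function. The difference $\varphi(x,y,z)-\varphi(0,y,z)$ is additive in $x$ and independent of $z$ because $a$ is good. It is independent of $y$ because $b$ is good. Hence
\[
\varphi(x,y,z)=\alpha(x)+\varphi(0,y,z)
\]
with $\alpha$ additive. In $N/a'$, the set $\{a,b\}$ is a basis and $p$ is parallel to $a$. On a fibre over $a'$, therefore, $(y,z)$ ranges over $V^2$ and $x=\sigma(y)$ for a permutation $\sigma$ of $V$. Since $a'$ is good, $\alpha(\sigma(y))+\varphi(0,y,z)$ is affine in $(y,z)$. By Lemma~\ref{lem:perm}, $\sigma$ is affine. Thus $\varphi(0,y,z)$ is affine, and so is $\varphi$.
\end{proof}

\begin{lemma}[Testing on colines]\label{lem:retract}
A code for a matroid of rank at least two is affine if all its fibres over colines are affine.
\end{lemma}

\begin{proof}
Let $B$ be a basis and $\varphi:V^B\to V$ a coordinate function. For distinct $i,j\in B$, the fibres over $B\setminus\{i,j\}$ are the fibres over its closure, which is a coline. So $\varphi$ is affine in any two variables when the others are fixed. If $w\in V^B$ has just one nonzero entry, then $\varphi(x+w)-\varphi(x)$ is consequently unaffected by changing any one entry of $x$, and is therefore independent of $x$. Every vector is a sum of such vectors, so the same holds for all $w\in V^B$. This says that $\varphi$ is affine.
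\end{proof}

\section{The remaining case: 3-connected non-binary matroids}\label{sec:structural}

We first place each coline not covered by Lemma~\ref{lem:rank2}(a) at the centre of a bowtie. We then show that the code is affine, and finally that it is isotopic to a linear code.

\subsection{Finding a bowtie}

\begin{lemma}\label{lem:bowtie}
Let $M$ be $3$-connected of rank at least three, and let $L$ be a coline such that $M/L$ has exactly three parallel classes. Then there are a flat $F\subset L$ and an element $p\in L\setminus F$ such that $M/F$ is a bowtie with centre $p$.
\end{lemma}

\begin{proof}
Let $A_1,A_2,A_3$ be the parallel classes. They partition $E\setminus L$, and each $L\cup A_i$ is a hyperplane. The cocircuit $A_1\cup A_2$ has at least three elements, so we may assume that $|A_1|\ge2$.

Choose a basis $I$ of $L$ and elements $a_i\in A_i$. For $u\in A_i\setminus\{a_i\}$, let $K_u$ be the unique circuit in $I\cup\{a_i,u\}$; it contains $u$. Let $L_i$ be the union of those connected components of $M|L$ that meet $K_u$ for some $u\in A_i\setminus\{a_i\}$. Then
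\[
A_i\subseteq\cl(L_i\cup\{a_i\})\qquad(i=1,2,3).
\]

Suppose that $L_1$ is disjoint from $L_2\cup L_3$, and put $X=L_1\cup A_1$. The sets $X$ and $E\setminus X$ are spanned by $L_1\cup\{a_1\}$ and $(L\setminus L_1)\cup\{a_2,a_3\}$, respectively. Since $L_1$ is a union of components of $M|L$,
\[
r(X)+r(E\setminus X)\le r(L_1)+r(L\setminus L_1)+3=r(L)+3=r(M)+1.
\]
Both sets have at least two elements, contrary to $3$-connectivity. After exchanging the indices $2$ and $3$ if necessary, we therefore have $u\in A_1\setminus\{a_1\}$ and $v\in A_2\setminus\{a_2\}$ such that $K_u$ and $K_v$ meet the same component of $M|L$.

Consider the minor
\[
P=\bigl(M/\{a_1,a_2\}\bigr)\big|\bigl(L\cup\{u,v\}\bigr).
\]
As $I\cup\{a_1,a_2\}$ is a basis of $M$, the set $I$ is a basis of $P$, and $P|L=M|L$. The fundamental circuits of $u$ and $v$ in $P$ are $K_u\setminus\{a_1\}$ and $K_v\setminus\{a_2\}$. Hence $u$ and $v$ belong to the same component of $P$, and so to a common cocircuit. Its complement $F$ is a hyperplane of $P$ contained in $L$. Thus $F$ is a flat of $M|L$, and hence of $M$, with
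\begin{equation}\label{eq:split}
r(F)=r(M)-3,\qquad u,v\notin\cl(F\cup\{a_1,a_2\}).
\end{equation}

Choose $p\in L\setminus F$. In the rank-three matroid $M/F$, the parallel class of $p$ is $L\setminus F$, and the sets $(L\setminus F)\cup A_i$ are three distinct lines through $p$. By \eqref{eq:split}, $u$ is not parallel to $a_1$, and $v$ is not parallel to $a_2$. So $\{p,a_1,u\}$ and $\{p,a_2,v\}$ are triangles spanning the first two lines, $\{p,a_1,a_2\}$ is a basis, and $a_3$ lies on neither of these two lines.
\end{proof}

\subsection{The code is affine}

\begin{theorem}\label{thm:affine}
Every code $\Omega$ for a $3$-connected non-binary matroid $M$ is affine.
\end{theorem}

\begin{proof}
We use induction on the rank. In rank two, $M=U_{2,n}$ with $n\ge4$, and Lemma~\ref{lem:rank2}(a) applies. In higher rank, choose $e$ as in Lemma~\ref{lem:contract}. Every fibre over $e$ is a code for $M/e$, and its projection to $\simp(M/e)$ is affine by induction. Hence all fibres over $e$ are affine, and so are all fibres over sets containing $e$.

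By Lemma~\ref{lem:retract}, it suffices to show that each fibre $\Phi$ over a coline $L$ is affine. We may assume that $e\notin L$ and, by Lemma~\ref{lem:rank2}(a), that $M/L$ has exactly three parallel classes. Take $F$ and $p$ from Lemma~\ref{lem:bowtie}, and let $\Psi$ be the fibre over $F$ that contains $\Phi$. It is a code for the bowtie $M/F$. Its fibres over $e$ are fibres of $\Omega$ over $F\cup\{e\}$, so they are affine. Moreover, $e$ lies outside the flat $L\setminus F$ of $M/F$, which contains $p$. By Lemma~\ref{lem:rank3}, $\Psi$ is affine, and therefore so is its fibre $\Phi$.
\end{proof}

\subsection{From affine to linear}

\begin{theorem}\label{thm:frobenius}
Every affine code $\Omega$ for a matroid $M$ is isotopic to a linear code.
\end{theorem}

\begin{proof}
After a translation, $\Omega$ is an additive group. Fix a basis $B$. Then $\Omega$ is defined by equations
\[
x_f=\sum_{b\in B}\alpha_{fb}(x_b)\qquad(f\in E\setminus B),
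\]
with additive maps $\alpha_{fb}:V\to V$. By Lemma~\ref{lem:minor}, the number of words vanishing on any given set of coordinates is a power of four. For the set $(B\setminus\{b\})\cup\{f\}$, this number is $|\ker\alpha_{fb}|$. So each $\alpha_{fb}$ is zero or a permutation. Let $G$ be the bipartite graph on $E$ with an edge $fb$ whenever $\alpha_{fb}\ne0$, and call this edge \emph{odd} if $\alpha_{fb}$ is an odd permutation.

Let $b_1f_1b_2f_2\cdots b_kf_k$ be a chordless cycle of $G$, with $b_i\in B$ and indices modulo $k$. The words that vanish on $B\setminus\{b_1,\ldots,b_k\}$ and on $\{f_1,\ldots,f_k\}$ correspond to the solutions of
\[
x_{b_{i+1}}=\beta_i(x_{b_i})\quad(1\le i\le k),
\qquad\text{where }\beta_i=\alpha_{f_ib_{i+1}}^{-1}\alpha_{f_ib_i}.
\]
They therefore correspond to the fixed points of the additive permutation $\beta_k\cdots\beta_1$. Their number is not two, so this permutation is even by Lemma~\ref{lem:perm}. Thus every chordless cycle has an even number of odd edges. Splitting cycles along chords shows, by induction on length, that every cycle has this property.

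Choose a root in each component of $G$, and let $S$ be the set of vertices joined to their root by a path with an odd number of odd edges. By the preceding paragraph, this parity does not depend on the path, and an edge is odd exactly when just one of its ends is in $S$. Apply the odd additive involution $z\mapsto z^2$ in every coordinate of $S$. This composes $\alpha_{fb}$ with one odd permutation for each of $f,b$ that lies in $S$. All nonzero maps $\alpha_{fb}$ thereby become even, and hence linear by Lemma~\ref{lem:perm}. The resulting code is linear.
\end{proof}

Theorems~\ref{thm:affine} and~\ref{thm:frobenius} give Theorem~\ref{thm:linear}. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
Both hypotheses of Theorem~\ref{thm:linear} are needed. The addition table of $\Z_4$ is not affine under any labelling by $V$, since two of its rows differ by a $4$-cycle. It occurs as a projection of the code $\{(x,y,z,x-y,y-z,z-x):x,y,z\in\Z_4\}$ for the $3$-connected binary matroid $M(K_4)$; see~\cite{Matus}. It can also be glued along one coordinate to a code for $U_{2,4}$, giving a non-affine code for a connected non-binary matroid.
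\end{remark}

\section{Four-symbol ideal secret sharing}\label{sec:sss}

In a \emph{perfect secret-sharing scheme}, each set of shares either determines the secret or is independent of it. The sets of the first kind form the \emph{access structure}; we discard shares that belong to none of its minimal members. The scheme is \emph{$4$-ideal} if the secret is uniform on four symbols and every share takes at most four values. By the Brickell--Davenport theorem~\cite{BD}, the secret and the shares then satisfy \eqref{eq:entropic}, with $q=4$, for a matroid $M$. The first assertion below is the application given in~\cite{KK4,BBFM}.

\begin{corollary}
The access structure of a $4$-ideal scheme is realized by an $\F_4$-linear $4$-ideal scheme. If $M$ is $3$-connected and non-binary, then the given scheme itself becomes $\F_4$-linear after the values of the secret and of each share are renamed.
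\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $M$ has a linear code. A uniformly random word of this code has the same joint entropies as the given scheme, and hence realizes the same access structure. For the second assertion, the given scheme is uniform on its support, because the variables of a basis are jointly uniform and determine the others. Apply Theorem~\ref{thm:linear} to this support.
\end{proof}

\section{Conclusion}

On four symbols, a code is isotopic to a linear code unless the addition table of $\Z_4$ occurs in a fibre over a coline. Lemmas~\ref{lem:rank3} and~\ref{lem:bowtie} show that, in a $3$-connected matroid of rank at least three, this obstruction survives in some fibre over any chosen element. A $3$-connected non-binary matroid can be contracted and simplified, through $3$-connected matroids, to a line with at least four points, where the obstruction cannot occur. This is why four-entropic matroids are quaternary.

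\end{document}
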